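\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ww}{\mathbf{w}}

\title{A short proof of the limit theorem\\ for local angles on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a sample on a manifold $M\subseteq\RR^m$ of dimension $d$, D\'iaz, Quiroz and
Velasco found the limiting distribution of a statistic $U_{k,n}$ built from the
angles between the $k$ nearest neighbors of a point $p\in M$. We give a short,
self-contained proof of their theorem. The passage from the manifold to the
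tangent sphere is made by a single lower bound on the joint density of the
neighbors, with no conditioning and no coupling. The argument applies whenever
$k\to\infty$ and $k=o(n^{1/(d+1)})$, which includes the original choice
$k=\lceil C\log n\rceil$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Data recorded in $\RR^m$ often occupy a submanifold $M$ of much smaller dimension
$d$, and many methods for analyzing them need $d$ as an input. A natural place to
look for this number is the configuration formed by the nearest neighbors of a
point. The estimator of Levina and Bickel \cite{lb}, whose asymptotics were
obtained by Penrose and Yukich \cite{py}, uses the distances to the neighbors.
Ceruti et al.\ \cite{danco} use both distances and angles.

D\'iaz, Quiroz and Velasco \cite{dqv} showed that angles alone suffice. Their
statistic $U_{k,n}$ is the mean squared deviation from $\pi/2$ of the angles
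formed at $p\in M$ by its $k$ nearest neighbors among $n$ sample points. Their main
theorem \cite[Theorem 3.6]{dqv} says that $\EE U_{k,n}$ tends to an explicit
constant $\beta_d$, and that $k(U_{k,n}-\beta_d)$ converges in distribution to a
weighted sum of centered chi-squared variables.

For independent uniform directions this is an instance of the classical limit
theorem for degenerate $U$-statistics \cite{gregory,serfling}, so the work lies in
reducing to that case. The reduction in \cite{dqv}, which is the only proof of the
theorem that we know of, has several stages. The distance $R$ to the $(k+1)$-st
neighbor is bounded by a Chernoff inequality and the Borel--Cantelli lemma. By a
theorem of Kaufmann and Reiss \cite{kr}, the neighbors are independent given $R$.
Their conditional law is projected on the tangent space and compared in total
variation with a uniform law. Finally, the projected neighbors are coupled with
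uniform points, and the error made by projecting is controlled through a H\"older
estimate for $\arccos$.

Related results also compare the law of the data in a small ball with an ideal
law. Aaron and Cholaquidis \cite{ac} write the law of the projected neighbors as a
mixture of a uniform law and a remainder, and they too assume $k=o(n^{1/(d+1)})$.
For covariates with a Lebesgue density, Falk, H\"usler and Reiss
\cite[Theorem 3.5.2]{fhr} and Bugni, Canay and Kim \cite{bck} condition on $R$ to
approximate the responses attached to the neighbors by an independent sample. In
that setting they allow $k$ to grow faster than we do.

The contribution of this article is a reduction in one step
(Proposition~\ref{prop:compare}). We bound the joint density of the neighbors
\emph{from below}, in tangent coordinates, by a function that depends only on their
norms and has integral close to one. Under such a weight the directions are exactly
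independent and uniform. Since both sides have total mass close to one, no upper
bound is needed. We never have to estimate $R$, condition on it, normalize a
restricted density or construct a coupling. The ingredients are old: the joint
density is the usual one for order statistics \cite{reiss}, the sufficiency of a
one-sided bound is the idea behind Scheff\'e's lemma \cite{scheffe}, and the chart
is the one used in \cite{dqv}.

Section~\ref{sec:2} defines the statistic and treats uniform directions. The
results there are known, and we include their proofs so that nothing beyond
calculus, elementary probability, the central limit theorem and the spectral theorem
is assumed. Section~\ref{sec:3} proves the theorem. Section~\ref{sec:4} recovers
its consequences for dimension estimation.

\section{The angle-variance statistic}\label{sec:2}

\subsection{Definition of the statistic}

For nonzero $x,y\in\RR^m$ let $\angle(x,y)\in[0,\pi]$ be the angle between them.
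It is the geodesic distance between $x/\|x\|$ and $y/\|y\|$ on the unit sphere, so
it satisfies the triangle inequality. For $k\ge2$ put
\[
h(x,y):=\Big(\angle(x,y)-\frac{\pi}{2}\Big)^2,\qquad
u(x_1,\dots,x_k):=\binom k2^{-1}\sum_{i<j}h(x_i,x_j).
\]
The function $u$ takes values in $[0,\pi^2/4]$ and depends only on the directions
of its arguments. We take $p=0$ throughout. Given a sample $X_1,\dots,X_n$, the
statistic $U_{k,n}$ is the value of $u$ at the $k$ sample points of smallest
euclidean norm, with ties broken by index. Its centering constants are
\begin{equation}\label{eq:beta}
\beta_{2s+1}:=\frac{\pi^2}{4}-2\sum_{j=1}^{s}\frac1{(2j-1)^2},\qquad
\beta_{2s+2}:=\frac{\pi^2}{12}-2\sum_{j=1}^{s}\frac1{(2j)^2}\qquad(s\ge0).
\end{equation}

\subsection{The statistic for uniform directions}

Let $Z_1,Z_2,\dots$ be independent with the uniform law $\mu$ on $S^{d-1}$, and set
$U_k^*:=u(Z_1,\dots,Z_k)$. The first lemma is part of \cite[Lemma 2.1]{dqv}. We use
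the same integration by parts, applied directly to the second moment.

\begin{lemma}[\bf Mean of the kernel]\label{lem:mean}
For every $z\in S^{d-1}$ we have $\EE h(z,Z_1)=\beta_d$.
\end{lemma}

\begin{proof}
By rotation invariance the expectation is a number $m_d$ independent of $z$.
Clearly $m_1=\pi^2/4$. For $d\ge2$, the density of $\angle(z,Z_1)-\pi/2$ on
$[-\pi/2,\pi/2]$ is proportional to $\cos^{d-2}t$. This gives $m_2=\pi^2/12$ and
$m_3=\pi^2/4-2$. Also for $d\ge2$, the function $c(t)=\cos^dt$ and its derivative
vanish at $\pm\pi/2$, and $c''=d(d-1)\cos^{d-2}t-d^2c$. Integrating by parts twice
over $[-\pi/2,\pi/2]$,
\[
2\int c\,dt=\int(t^2-m_d)\,c''\,dt=d^2(m_d-m_{d+2})\int c\,dt.
\]
Thus $m_{d+2}=m_d-2/d^2$ for all $d\ge1$, which gives \eqref{eq:beta}.
\end{proof}

Let $H:=h-\beta_d$, and let $\calA$ be the self-adjoint Hilbert--Schmidt operator
\[
(\calA v)(z):=\int_{S^{d-1}}H(z,z')\,v(z')\,d\mu(z')
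\]
on $L^2(S^{d-1},\mu)$. List its nonzero eigenvalues, with multiplicity, as
$\lambda_1,\lambda_2,\dots$, and define
\begin{equation}\label{eq:limit}
\Lambda:=\sum_l\lambda_l(\chi^2_{1,l}-1),
\end{equation}
where the $\chi^2_{1,l}$ are independent chi-squared variables with one degree of
freedom. The series converges in $L^2$, since $\sum\lambda_l^2<\infty$. (For $d=1$
we have $H=0$ and $\Lambda=0$.) The next lemma and its proof are classical; see
\cite{gregory} and \cite[Section 5.5]{serfling}.

\begin{lemma}[\bf Limit law on the sphere]\label{lem:sphere}
As $k\to\infty$, $k(U_k^*-\beta_d)$ converges in distribution to $\Lambda$.
\end{lemma}

\begin{proof}
For a symmetric $G\in L^2(\mu\otimes\mu)$ with mean zero in each variable, put
$S_k(G):=\frac{2}{k-1}\sum_{i<j\le k}G(Z_i,Z_j)$. The summands are orthogonal, so
\begin{equation}\label{eq:isom}
\EE S_k(G)^2=\frac{2k}{k-1}\|G\|_2^2\le4\|G\|_2^2.
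\end{equation}
By Lemma~\ref{lem:mean}, $H$ is such a kernel, and $S_k(H)=k(U_k^*-\beta_d)$.
The spectral theorem gives $H(z,z')=\sum_l\lambda_le_l(z)e_l(z')$ in
$L^2(\mu\otimes\mu)$, with orthonormal eigenfunctions $e_l$. These have mean zero
because $\calA1=0$. If $H_N$ is the sum of the terms with $l\le N$, then
\[
S_k(H_N)=\frac{k}{k-1}\sum_{l\le N}\lambda_l
\bigg[\Big(\frac1{\sqrt k}\sum_{i\le k}e_l(Z_i)\Big)^2
-\frac1k\sum_{i\le k}e_l(Z_i)^2\bigg].
\]
By the multivariate central limit theorem and the law of large numbers, this
converges in distribution to the partial sum $\Lambda_N$ of \eqref{eq:limit}. Both
$S_k(H)-S_k(H_N)$ and $\Lambda-\Lambda_N$ have second moment at most
$4\sum_{l>N}\lambda_l^2$, the former by \eqref{eq:isom}. Test against a bounded
Lipschitz function, and let $k\to\infty$ and then $N\to\infty$.
\end{proof}

\section{The limit theorem on a manifold}\label{sec:3}

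\subsection{Statement of results}

The hypotheses are those of \cite[Section 3.1]{dqv}. The points $X_1,\dots,X_n$ are
independent, with law $P$ on $\RR^m$. In a neighborhood of $0$, the law $P$ is
carried by a $C^2$ submanifold $M$ of dimension $d\ge1$ through $0$, and has a
density $g$ with respect to its volume measure. We assume that $g(0)>0$ and that
$g$ is Lipschitz at $0$, meaning $g(x)=g(0)+O(\|x\|)$. Nothing is assumed about $P$
away from $0$.

Write $T:=T_0M$ and identify its unit sphere with $S^{d-1}$. We let $dw$ denote
Lebesgue measure on $T$, \emph{scaled so that the ball of radius $r$ has measure
$r^d$}. All the geometry that we need is in the following lemma.

\begin{lemma}[\bf Graph chart]\label{lem:chart}
There are a parametrization $\Phi$ of $M$ near $0$ by a ball in $T$ centered at
$0$, and constants $a,K>0$, with the following property. The law $P$ has a density
$f(w)$ in this chart, and for every small enough $\eps>0$ there is $b\in[a,2a]$
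such that, for $0<\|w\|\le\eps$,
\begin{enumerate}
\item $\angle(\Phi(w),w)\le K\eps$;
\item $f(w)\ge(1-K\eps)\,b$;
\item $\PP\big(\|X_1\|\le\|\Phi(w)\|\big)\le b\|w\|^d$.
\end{enumerate}
\end{lemma}

The next statement is the whole reduction from the manifold to the sphere.

\begin{proposition}[\bf Comparison with uniform directions]\label{prop:compare}
There are constants $L$ and $n_0$, depending only on $P$ and $M$, such that for
$n\ge n_0$, $2\le k\le n$ and every $k$-Lipschitz function $\varphi:\RR\to[0,1]$,
\[
\big|\EE\varphi(U_{k,n})-\EE\varphi(U_k^*)\big|\le L\,k\,n^{-1/(d+1)}.
\]
\end{proposition}

Together with Lemma~\ref{lem:sphere} it gives the main theorem of \cite{dqv}, for a
wider range of $k$.

\begin{theorem}[\bf Limit theorem for the angle-variance]\label{thm:main}
Let $k=\lceil C\log n\rceil$ with any $C>0$ or, more generally, let $k\to\infty$
with $k=o(n^{1/(d+1)})$. Then, as $n\to\infty$,
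\begin{enumerate}
\item $\EE U_{k,n}\to\beta_d$;
\item $k(U_{k,n}-\beta_d)$ converges in distribution to
$\sum_l\lambda_l(\chi^2_{1,l}-1)$, where the $\lambda_l$ are the eigenvalues of
$\calA$.
\end{enumerate}
\end{theorem}

\subsection{Proofs}

\begin{proof}[\bf Proof of Lemma~\ref{lem:chart}]
By the implicit function theorem, $M$ is parametrized near $0$ by
$\Phi(w)=w+F(w)$, where $F$ is a $C^2$ map into $T^\perp$ with $F(0)=0$ and
$DF(0)=0$. Hence $F(w)=O(\|w\|^2)$ and $DF(w)=O(\|w\|)$. It follows that
\begin{gather*}
\angle(\Phi(w),w)=\arctan\frac{\|F(w)\|}{\|w\|}=O(\|w\|),\\
\|w\|\le\|\Phi(w)\|\le\|w\|\big(1+O(\|w\|)\big),\\
f(w)=\omega_d\,g(\Phi(w))\sqrt{\det\big(I+DF(w)^{\top}DF(w)\big)}
=a\big(1+O(\|w\|)\big),
\end{gather*}
where $\omega_d$ is the usual volume of the unit ball and $a:=\omega_d\,g(0)$.
For small $t$, $P$-almost every $x$ with $\|x\|\le t$ has the form $\Phi(v)$, and
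then $\|v\|\le t$. So $\PP(\|X_1\|\le t)\le at^d(1+O(t))$, and therefore
\[
\PP\big(\|X_1\|\le\|\Phi(w)\|\big)\le a\|w\|^d\big(1+O(\|w\|)\big).
\]
Choose $K$ so that each displayed term $O(\|w\|)$ is at most $K\|w\|/2$ in absolute
value near $0$, and put $b:=a(1+K\eps/2)$. Parts (1) and (3) are immediate. Part
(2) holds because $(1-K\eps)b\le a(1-K\eps/2)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:compare}]
Put $\eps:=n^{-1/(d+1)}$. Take $n$ so large that Lemma~\ref{lem:chart} applies,
$K\eps\le1$ and $2a\eps^d\le1$. Let $B:=\{w\in T:0<\|w\|\le\eps\}$. For
$\ww=(w_1,\dots,w_k)\in B^k$ write $\Phi\ww:=(\Phi(w_1),\dots,\Phi(w_k))$ and
\[
s(\ww):=b\max_i\|w_i\|^d\in[0,1],\qquad
q(\ww):=\binom nk b^k\big(1-s(\ww)\big)^{n-k}.
\]

For each set of $k$ indices, consider the event that the corresponding sample
points lie in $\Phi(B)$ and all the others are strictly farther from $0$. These
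$\binom nk$ events are disjoint, and on each of them the $k$ chosen points are the
nearest neighbors. By Lemma~\ref{lem:chart}(3), a sample point is strictly farther
from $0$ than all the $\Phi(w_i)$ with probability at least $1-s(\ww)$. Since
$\varphi\ge0$, independence and Lemma~\ref{lem:chart}(2) give
\begin{equation}\label{eq:key}
\EE\varphi(U_{k,n})\ \ge\
(1-K\eps)^k\int_{B^k}\varphi\big(u(\Phi\ww)\big)\,q(\ww)\,d\ww.
\end{equation}

By Lemma~\ref{lem:chart}(1) and the triangle inequality, replacing $\Phi\ww$ by
$\ww$ changes each angle by at most $2K\eps$. The function $(t-\pi/2)^2$ is
$\pi$-Lipschitz on $[0,\pi]$, so
$\varphi(u(\Phi\ww))\ge\varphi(u(\ww))-2\pi Kk\eps$. Now $u(\ww)$ depends only on
the directions of the $w_i$, and $q(\ww)$ only on their norms. In polar coordinates
the integral therefore factors, and \eqref{eq:key} yields
\begin{equation}\label{eq:factor}
\EE\varphi(U_{k,n})\ \ge\ (1-K\eps)^k\,Q\,
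\big(\EE\varphi(U_k^*)-2\pi Kk\eps\big),\qquad Q:=\int_{B^k}q(\ww)\,d\ww.
\end{equation}

For $0\le t\le b\eps^d$, the set $\{s(\ww)\le t\}$ has measure $(t/b)^k$. Hence
\[
Q=\int_0^{b\eps^d}k\binom nk t^{k-1}(1-t)^{n-k}\,dt.
\]
The integrand is the beta density with mean $k/(n+1)$. By Markov's inequality and
$n\eps^{d+1}=1$,
\[
0\le1-Q\le\frac{k}{(n+1)\,b\,\eps^d}\le\frac{k\eps}{a}.
\]
So the factor $(1-K\eps)^kQ$ lies in $[0,1]$ and is at least $1-(K+1/a)k\eps$.
Since $\varphi\le1$, inequality \eqref{eq:factor} gives
\[
\EE\varphi(U_{k,n})\ge\EE\varphi(U_k^*)-Lk\eps,\qquad L:=(2\pi+1)K+1/a.
\]
The same inequality for $1-\varphi$ is the required upper bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\psi:\RR\to[0,1]$ be $1$-Lipschitz. Proposition~\ref{prop:compare}, applied to
$\varphi(t)=\psi(k(t-\beta_d))$, and Lemma~\ref{lem:sphere} give
\[
\EE\psi\big(k(U_{k,n}-\beta_d)\big)
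=\EE\psi\big(k(U_k^*-\beta_d)\big)+o(1)\longrightarrow\EE\psi(\Lambda).
\]
Such functions determine convergence in distribution, which proves (2). In
particular $U_{k,n}\to\beta_d$ in probability. As $U_{k,n}$ is bounded, (1) follows.
\end{proof}

\section{Consequences for the estimator}\label{sec:4}

The basic estimator $\widehat d$ of \cite{dqv} is the integer $r\ge1$ for which
$\beta_r$ is nearest to $U_{k,n}$. The two results that accompany the limit theorem
there \cite[Proposition 3.8 and Corollary 3.7]{dqv} follow at once.

\begin{cor}[\bf Consistency and variance]
Under the hypotheses of Theorem~\ref{thm:main}, $\PP(\widehat d=d)\to1$. If
moreover $k^3=o(n^{1/(d+1)})$, as is the case for $k=\lceil C\log n\rceil$, then
$\binom k2\Var U_{k,n}\to\Var h(Z_1,Z_2)$.
\end{cor}

\begin{proof}
By \eqref{eq:beta}, $\beta_r=2\sum_{j\ge0}(r+2j)^{-2}$, which is strictly
decreasing in $r$. So $\beta_d$ is at positive distance from the other $\beta_r$,
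and the first claim follows from $U_{k,n}\to\beta_d$ in probability.

Both $U_{k,n}$ and $U_k^*$ lie in $[0,3]$. Proposition~\ref{prop:compare} with
$\varphi(t)=\min(|t|/3,1)^j$, $j=1,2$, shows that their first two moments, and
hence their variances, differ by $O(kn^{-1/(d+1)})$. Finally, \eqref{eq:isom} gives
$\binom k2\Var U_k^*=\|H\|_2^2=\Var h(Z_1,Z_2)$.
\end{proof}

\end{document}
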